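\documentclass[11pt,oneside,notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathds{1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\lip}[1]{\lVert#1\rVert_{\mathrm{Lip}}}

\title{Talagrand's Inequality on Path Space for Diffusions\\ Contractive at Infinity: a Martingale Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

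\begin{document}
\maketitle

\begin{abstract}
We prove that the law of the whole trajectory of a diffusion with additive noise and a one-sided Lipschitz drift ``contractive at infinity'' satisfies Talagrand's quadratic transport inequality for the $L^2(dt)$ distance. The constant depends neither on the time horizon, nor on the dimension, nor on the starting point. The process may be non-reversible and time-inhomogeneous, and there is no condition on the strength of the noise. This removes the assumption of global dissipativity from the theorem of Djellout, Guillin and Wu. Gaussian concentration thereby extends from Lipschitz additive functionals to all $L^2$-Lipschitz functionals of the path. Two examples delimit the result: the logarithmic Sobolev inequality on path space fails under the same assumption, and for Markov chains even the strongest contraction of the transition kernels does not imply concentration on path space. We give applications to suprema of additive functionals, squared Lipschitz observables, quadratic forms and occupation measures.
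\end{abstract}

\section{Introduction}

The subject of this work is the concentration of functionals of the trajectory $(X_t)_{0\le t\le T}$ of
\begin{equation}\label{eq:sde}
  dX_t=b(t,X_t)\,dt+dB_t ,
\end{equation}
the basic example being the additive functional $\int_0^T f(t,X_t)\,dt$. Here $B$ is a Brownian motion in $\R^d$ and $b\colon[0,\infty)\times\R^d\to\R^d$ is continuous. We assume that there are constants $L\ge K>0$ and $D\ge0$ such that, for all $t\ge0$,
\begin{equation}\label{eq:A}
  (x-y)\cdot\bigl(b(t,x)-b(t,y)\bigr)\le
  \begin{cases}
    L\abs{x-y}^2 & \text{for all }x,y,\\
    -K\abs{x-y}^2 & \text{if }\abs{x-y}\ge D.
  \end{cases}
\end{equation}
This is the usual condition of contractivity at infinity. It allows multi-well potentials at any temperature, superlinear growth and non-gradient forces.

Under this condition Pepin~\cite{Pep} obtained Gaussian concentration for Lipschitz additive functionals by a martingale method. His bounds hold from a single starting point and do not involve the dimension. For squared Lipschitz observables he needed a stronger commutation hypothesis. When the drift is globally dissipative, that is when $D=0$, far more is known. Djellout, Guillin and Wu~\cite{DGW} showed that the law of the path then satisfies Talagrand's inequality $T_2$ for the distance
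\begin{equation*}
  d_2(\gamma,\gamma')=\Bigl(\int_0^T\abs{\gamma_t-\gamma'_t}^2\,dt\Bigr)^{1/2},
\end{equation*}
with a constant independent of $T$. This single inequality controls every $d_2$-Lipschitz functional, additive or not. Its proof uses the contraction of the synchronous coupling, which is lost as soon as the drift has an unstable direction. We show that the conclusion survives.

Our main result is Theorem~\ref{thm:main}. If $P$ is the law of $(X_t)_{0\le t\le T}$ started from any point, then every probability measure $Q$ on paths satisfies
\begin{equation}\label{eq:intro}
  W_2(Q,P)^2\le 2C\,\HH(Q\mid P),\qquad C=\frac{A}{K^2}\,e^{ALD^2},
\end{equation}
where $W_2$ is built on $d_2$ and $A$ is an absolute constant. Both the factor $K^{-2}$ and the exponential dependence on $LD^2$ are necessary. In particular, for every $F$ that is $1$-Lipschitz for $d_2$,
\begin{equation}\label{eq:conc}
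  \PP\bigl(F(X)-\E F(X)\ge r\bigr)\le\exp\Bigl(-\frac{r^2}{2C}\Bigr),\qquad r>0.
\end{equation}

Section~\ref{sec:grad} contains the main estimate. As in~\cite{Pep}, we study the martingale of conditional expectations of the functional, but the functional is now an arbitrary smooth function $F=f(X_{t_1},\dots,X_{t_m})$. Writing $d\,\E^{\F_s}F=\psi_s\cdot dB_s$, we prove in Theorem~\ref{thm:grad} that
\begin{equation}\label{eq:intrograd}
  \abs{\psi_s}\le\rho\sum_{t_i>s}e^{-\kappa(t_i-s)}\bigl(\E^{\F_s}\abs{\nabla_iF}^2\bigr)^{1/2},
\end{equation}
with $\rho$ and $\kappa$ depending only on $L,K,D$. Reflection coupling does not give this directly. Under that coupling, two paths started at distance $\varepsilon$ separate to distance one with probability of order $\varepsilon$, so the quadratic cost is of order $\varepsilon$ instead of $\varepsilon^2$. We therefore use it only at unit scale, to bound the change in $\E F$ caused by a bounded change of drift. An interpolation between the two coupled paths, whose law can be compared with that of $X$, expresses this change through the $L^2$ norms of the gradients. Choosing the change of drift to be $\psi/\abs\psi$ then gives an inequality for $\psi$ that closes on itself.

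In Section~\ref{sec:transport} we deduce~\eqref{eq:intro} from an exponential supermartingale built with infimum convolutions, and we allow random initial conditions. The section ends with two counterexamples. Proposition~\ref{prop:noLSI} shows that for $b(x)=-x+2\sin x$ the logarithmic Sobolev constant of the path law tends to infinity with $T$. Thus~\eqref{eq:intro} cannot be strengthened in that direction. Proposition~\ref{prop:torus} exhibits Markov chains with Gaussian noise which satisfy the strongest gradient bound $\abs{\nabla\Pi^nf}\le A2^{-n}\Pi^n\abs{\nabla f}$ in every dimension, but for which~\eqref{eq:conc} has no dimension-free analogue. Estimates on the transition kernels alone are therefore not enough.

Section~\ref{sec:appl} gives applications. They include a Bernstein inequality for squared Lipschitz observables under~\eqref{eq:A} alone, a Hanson--Wright inequality for families of additive functionals, and Gaussian concentration of the occupation measure in the quadratic Wasserstein distance.

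\emph{About the literature.} Transport inequalities were introduced as a tool for concentration by Marton~\cite{Mar} and Talagrand~\cite{Tal}. The inequality $T_2$ lies between the logarithmic Sobolev and Poincar\'e inequalities~\cite{OV,BGL}, is strictly weaker than the former~\cite{CG}, and is equivalent to dimension-free Gaussian concentration~\cite{Goz}. On path space the closest result to ours is that of~\cite{DGW}, which also allows a non-constant diffusion matrix. Further path-space inequalities can be found in~\cite{FU,WZ,Pal,BT}. Without global dissipativity their constants grow with $T$. For one-dimensional lattice systems of real spins, logarithmic Sobolev inequalities uniform in the volume go back to Zegarlinski~\cite{Zeg}. We know of no earlier version of~\eqref{eq:intro} under~\eqref{eq:A}.

The existing theory under~\eqref{eq:A} and related conditions concerns the law at one time. Eberle~\cite{Ebe} proved contraction in $W_1$ using the reflection coupling of~\cite{LR}, and this is the input of~\cite{Pep}. Higher Wasserstein distances are studied in~\cite{LW16,Wan,Mon23,Mon26}, logarithmic Sobolev inequalities for the marginals in~\cite{MRW,HKMR}, and entropy-cost inequalities in~\cite{LW25}. The case $m=1$ of~\eqref{eq:intrograd} is the $L^2$ gradient bound discussed in~\cite{Mon26}. What we need is the joint control of all times.

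Several tools are borrowed. Steering one solution towards another and paying with a Girsanov density comes from~\cite{ATW,HMS}, and mixtures of reflection and synchronous coupling from~\cite{Ebe}. Switching from one process to the other at a moving time is in the spirit of~\cite{Mar}. Martingale representation was used for inequalities on path space in~\cite{CHL}, and the use of infimum convolutions follows~\cite{BG,BGL,Kuw}. Degenerate and multiplicative noise are not treated here.

\emph{Notation.} The letter $A$ denotes an absolute constant whose value may change from line to line. We write $\E^{\F}$ for conditional expectation, $\norm{\cdot}_p$ for the norm of $L^p(\PP)$, $\lip{\cdot}$ for the Lipschitz seminorm and $\HH$ for relative entropy. A probability measure $\mu$ on a metric space satisfies $T_2(c)$ if $W_2(\mu',\mu)^2\le2c\,\HH(\mu'\mid\mu)$ for all $\mu'$. A Dirac mass satisfies $T_2(0)$. Under~\eqref{eq:A}, equation~\eqref{eq:sde} has a unique global solution for each continuous path $B$, because $X-B$ solves an ordinary differential equation with a continuous, one-sided Lipschitz right-hand side. We write $X^{s,x}$ for the solution started from $x$ at time $s$, and $\E_x$ for the expectation when $X_0=x$.

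\section{Gradient Estimates on Path Space}\label{sec:grad}

\subsection{Martingale representation}\label{sec:setting}

Throughout this section we assume that~\eqref{eq:A} holds with $L=1$. We also assume that $b$ is smooth, with spatial derivatives of every order $\ge1$ bounded on bounded time intervals. Both restrictions are removed in Section~\ref{sec:path}. Set
\begin{equation*}
  R=\max(D,2),\qquad \Theta=\frac{e^{R(R+1)}}{K},\qquad \kappa=\frac1{9\Theta}\le\frac19 .
\end{equation*}
Let $X$ solve~\eqref{eq:sde} with $X_0=x_0\in\R^d$, and let $(\F_s)$ be the filtration of $B$. Fix times $0<t_1<\dots<t_m$ and a smooth function $f$ on $(\R^d)^m$ which is bounded together with all its derivatives. For a path $\gamma$ write
\begin{equation*}
  F(\gamma)=f(\gamma_{t_1},\dots,\gamma_{t_m}),\qquad
  \nabla_iF(\gamma)=(\nabla_if)(\gamma_{t_1},\dots,\gamma_{t_m}).
\end{equation*}
Let $\gamma\oplus_s\gamma'$ be the path equal to $\gamma$ on $[0,s]$ and to $\gamma'$ on $(s,\infty)$, and put $U_s(\gamma;x)=\E F(\gamma\oplus_sX^{s,x})$. By the Markov property $\E^{\F_s}F(X)=U_s(X;X_s)$. The Kolmogorov backward equation and It\^o's formula on each interval $(t_j,t_{j+1})$, with $t_0=0$, give
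\begin{equation}\label{eq:rep}
  \E^{\F_s}F(X)=\E F(X)+\int_0^s\psi_r\cdot dB_r,
\end{equation}
where
\begin{equation}\label{eq:psi}
  \psi_s=\nabla_xU_s(X;X_s)=\sum_{t_i>s}\E^{\F_s}\bigl[J_{s,t_i}^\top\nabla_iF(X)\bigr].
\end{equation}
Here $J_{s,t}$ is the Jacobian of the flow along $X$, and $\norm{J_{s,t}}\le e^{t-s}$ by~\eqref{eq:A}. The process $\psi$ is bounded and vanishes after time $t_m$. Our aim is to bound it by a multiple of
\begin{equation*}
  G_s=\sum_{t_i>s}e^{-\kappa(t_i-s)}\bigl(\E^{\F_s}\abs{\nabla_iF(X)}^2\bigr)^{1/2}.
\end{equation*}

We will use the following standard comparison.

\begin{lemma}\label{lem:gir}
Let $\xi$ solve $d\xi_t=(b(t,\xi_t)+\alpha_t)\,dt+dB_t$ on $[0,T]$ with $\xi_0=x_0$, on some filtered probability space. Suppose that $\alpha$ is progressively measurable and that $\int_0^T\abs{\alpha_t}^2dt\le a^2$ almost surely. Then every measurable function $g\ge0$ of the path satisfies
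\begin{equation*}
  \norm{g(\xi)}_{3/2}\le e^{a^2}\norm{g(X)}_2 .
\end{equation*}
\end{lemma}

\begin{proof}
By Girsanov's theorem there is an equivalent measure $\widetilde\PP$ under which $\widetilde B=B+\int\alpha\,dt$ is a Brownian motion, so that $\xi$ has the law of $X$. The density $\Lambda=d\PP/d\widetilde\PP$ equals $\exp(\int\alpha\cdot d\widetilde B-\frac12\int\abs\alpha^2dt)$, hence $\widetilde\E\Lambda^4\le e^{6a^2}$. H\"older's inequality gives $\E g(\xi)^{3/2}\le(\widetilde\E\Lambda^4)^{1/4}(\E g(X)^2)^{3/4}$.
\end{proof}

\subsection{A pair of processes with feedback}

Let $(\widetilde X,\widetilde Y)$ be the solution, started from $(x,y)$ at time $s$, of
\begin{equation}\label{eq:fb}
\begin{aligned}
  d\widetilde X_t&=b(t,\widetilde X_t)\,dt-2(\widetilde X_t-\widetilde Y_t)\,dt+dB_t,\\
  d\widetilde Y_t&=b(t,\widetilde Y_t)\,dt+dB_t .
\end{aligned}
\end{equation}
The second component is a copy of the diffusion and the first is pulled towards it. By~\eqref{eq:A},
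\begin{equation}\label{eq:pull}
  \abs{\widetilde X_t-\widetilde Y_t}\le e^{-(t-s)}\abs{x-y}.
\end{equation}
Define
\begin{align*}
  V_s(\gamma;x,y)&=\E F(\gamma\oplus_s\widetilde X),\\
  N_s(\gamma;x,y)&=\sum_{t_i>s}e^{-(t_i-s)}\norm{\nabla_iF(\gamma\oplus_s\widetilde X)}_{3/2}.
\end{align*}
Note that $V_s(\gamma;x,x)=U_s(\gamma;x)$. The function $V$ is smooth in $(x,y)$ with bounded derivatives. On each interval $(t_j,t_{j+1})$ it solves the backward equation of~\eqref{eq:fb},
\begin{equation}\label{eq:back}
  \partial_sV+\bigl(b(s,x)-2(x-y)\bigr)\cdot\nabla_xV+b(s,y)\cdot\nabla_yV
  +\tfrac12\Delta_xV+\tfrac12\Delta_yV+\sum_{k=1}^d\partial_{x_k}\partial_{y_k}V=0 .
\end{equation}
The point of this construction is that the mixed second derivative of $V$ is controlled by \emph{first} derivatives of $F$.

\begin{lemma}\label{lem:der}
For every unit vector $v\in\R^d$,
\begin{equation*}
  \abs{v\cdot\nabla_xV_s}\le N_s,\qquad
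  \abs{(v\cdot\nabla_y)(v\cdot\nabla_x)V_s}\le AN_s .
\end{equation*}
\end{lemma}

\begin{proof}
The process $\widetilde Y$ does not depend on $x$. Hence the derivative $j_t$ of $\widetilde X_t$ with respect to $x$ in the direction $v$ solves
\begin{equation*}
  \frac{d}{dt}j_t=\bigl(\nabla b(t,\widetilde X_t)-2I\bigr)j_t,\qquad j_s=v .
\end{equation*}
It is a functional of the path $\widetilde X$ alone, and $\abs{j_t}\le e^{-(t-s)}$. Therefore
\begin{equation*}
  v\cdot\nabla_xV_s=\E\Phi(\widetilde X),\qquad
  \Phi(\widetilde X)=\sum_{t_i>s}\nabla_iF(\gamma\oplus_s\widetilde X)\cdot j_{t_i},
\end{equation*}
where $\Phi$ is a bounded functional that does not depend on $y$, and $\norm{\Phi(\widetilde X)}_{3/2}\le N_s$. This proves the first inequality.

For the second, we show that moving $y$ amounts to a change of measure for $\widetilde X$. For $y'\in\R^d$ let $\zeta^{y'}$ solve
\begin{equation*}
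  \frac{d}{dt}\zeta_t=b(t,\widetilde X_t)-b(t,\widetilde X_t-\zeta_t)-2\zeta_t,\qquad\zeta_s=x-y',
\end{equation*}
where $\widetilde X$ is still the process started from $(x,y)$. Then $\zeta^y=\widetilde X-\widetilde Y$, and~\eqref{eq:A} gives $\abs{\zeta^{y'}_t-\zeta^y_t}\le e^{-(t-s)}\abs{y-y'}$. Put
\begin{equation*}
  \beta=2(\zeta^y-\zeta^{y'}),\qquad
  \Lambda=\exp\Bigl(\int_s^{t_m}\beta_t\cdot dB_t-\frac12\int_s^{t_m}\abs{\beta_t}^2dt\Bigr),
\end{equation*}
so that $\int\abs{\beta_t}^2dt\le2\abs{y-y'}^2$. Under $\Lambda\,d\PP$ the pair $(\widetilde X,\widetilde X-\zeta^{y'})$ solves~\eqref{eq:fb} from $(x,y')$, driven by the Brownian motion $B-\int\beta\,dt$. By uniqueness in law,
\begin{equation*}
  v\cdot\nabla_xV_s(\gamma;x,y')-v\cdot\nabla_xV_s(\gamma;x,y)=\E\bigl[(\Lambda-1)\Phi(\widetilde X)\bigr].
\end{equation*}
For $\abs{y-y'}\le1$ the inequalities of Burkholder--Davis--Gundy and Doob give $\norm{\Lambda-1}_3\le A\abs{y-y'}$. The right-hand side is thus at most $A\abs{y-y'}N_s(\gamma;x,y)$ in absolute value. Let $y'\to y$ along the direction $v$.
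\end{proof}

\subsection{Bounded changes of drift}

Let $X'$ be a solution, on some filtered probability space, of
\begin{equation}\label{eq:drifted}
  dX'_t=\bigl(b(t,X'_t)+u_t\bigr)dt+dB_t,\qquad X'_0=x_0,\qquad\abs{u_t}\le\one_{\{t\le1\}},
\end{equation}
with $u$ progressively measurable. We couple $X'$ with a solution $Y$ of~\eqref{eq:sde} started from $x_0$. Write $Z=X'-Y$, $r=\abs Z$ and $v=Z/\abs Z$.

On $[0,1]$ we drive $Y$ by the same Brownian motion as $X'$. Then $r_t\le e-1<R$ on this interval. To continue, choose Lipschitz functions $\lambda,\bar\lambda\colon[0,\infty)\to[0,1]$ with $\lambda^2+\bar\lambda^2=1$, $\lambda=1$ on $[0,R]$ and $\lambda=0$ on $[R+1,\infty)$. After time $1$ we use two new independent Brownian motions and solve
\begin{align*}
  dX'_t&=b(t,X'_t)\,dt+\lambda(r_t)\,dB^1_t+\bar\lambda(r_t)\,dB^2_t,\\
  dY_t&=b(t,Y_t)\,dt+\lambda(r_t)(I-2v_tv_t^\top)\,dB^1_t+\bar\lambda(r_t)\,dB^2_t
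\end{align*}
up to $\tau=\inf\{t\ge1:Z_t=0\}$. From time $\tau$ on, the two processes follow the same solution of~\eqref{eq:sde}. By L\'evy's characterization each of them is driven by a Brownian motion in the joint filtration $(\mathcal G_t)$. In particular the law of $X'$ has not been changed. With $\lambda_t=\lambda(r_t)\one_{\{1<t<\tau\}}$, the matrix of covariations of $X'$ and $Y$ is
\begin{equation}\label{eq:cov}
  d[X',Y]_t=(I-2\lambda_t^2v_tv_t^\top)\,dt .
\end{equation}

\begin{lemma}\label{lem:coupling}
Almost surely $r_t\le R+1$ for all $t$. Moreover $\PP(\tau>s)^{1/3}\le2e^{-\kappa s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
For $1\le t<\tau$ the noise in $Z$ is radial, so that
\begin{equation*}
  dr_t=h_t\,dt+2\lambda(r_t)\,dW_t,\qquad h_t=v_t\cdot\bigl(b(t,X'_t)-b(t,Y_t)\bigr),
\end{equation*}
with $W$ a real Brownian motion. By~\eqref{eq:A}, $h_t\le r_t$ always and $h_t\le-Kr_t$ when $r_t\ge R$. It\^o's formula shows that $(r_t-R-1)_+^3$ is non-increasing, which is the first claim.

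Let $\phi(r)=1-e^{-Rr}$. The drift of $\phi(r_t)$ is $Re^{-Rr_t}(h_t-2R\lambda(r_t)^2)$. It is at most $-R^2e^{-Rr_t}$ when $r_t\le R$, and at most $-KR^2e^{-Rr_t}$ when $R\le r_t\le R+1$. In both cases it is at most $-1/\Theta$. Since $0\le\phi\le1$, optional stopping gives $\E^{\mathcal G_s}(\tau-s)_+\le\Theta$ for $s\ge1$. By Markov's inequality and induction, $\PP(\tau>1+2\Theta j)\le2^{-j}$ for all integers $j\ge0$. Hence $\PP(\tau>s)\le4\cdot2^{-s/(2\Theta)}$, and the second claim follows because $(\log2)/6>1/9$.
\end{proof}

\begin{proposition}\label{prop:drift}
Every solution of~\eqref{eq:drifted} satisfies
\begin{equation*}
  \abs{\E F(X')-\E F(X)}\le Ae^{AR^2}G_0 .
\end{equation*}
\end{proposition}

\begin{proof}
Consider the process $s\mapsto V_s(X';X'_s,Y_s)$. It is continuous, also at the times $t_i$. It equals $\E F(X)$ at $s=0$ and $F(X')$ at $s=t_m$. Apply It\^o's formula on each interval $(t_j,t_{j+1})$ and use~\eqref{eq:back}. The pair $(X',Y)$ differs from~\eqref{eq:fb} only in the drift of its first component and in the covariation~\eqref{eq:cov}. The stochastic integrals have bounded integrands, so we obtain
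\begin{equation}\label{eq:key}
  \E F(X')-\E F(X)=\int_0^{t_m}\E\Bigl[(u_s+2Z_s)\cdot\nabla_xV_s-2\lambda_s^2\,(v_s\cdot\nabla_y)(v_s\cdot\nabla_x)V_s\Bigr]ds ,
\end{equation}
where the derivatives are evaluated at $(X';X'_s,Y_s)$. The integrand vanishes for $s>\tau$. By Lemmas~\ref{lem:der} and~\ref{lem:coupling},
\begin{equation}\label{eq:key2}
  \abs{\E F(X')-\E F(X)}\le AR\int_0^{t_m}\E\bigl[\one_{\{\tau>s\}}N_s(X';X'_s,Y_s)\bigr]ds .
\end{equation}

Fix $s$ and let $\xi=X'\oplus_s\widetilde X$, where $(\widetilde X,\widetilde Y)$ solves~\eqref{eq:fb} from $(X'_s,Y_s)$ at time $s$ with independent noise. The path $\xi$ is continuous and solves~\eqref{eq:sde} with an additional drift $\alpha$, equal to $u$ before time $s$ and to $-2(\widetilde X-\widetilde Y)$ afterwards. By~\eqref{eq:pull} and Lemma~\ref{lem:coupling},
\begin{equation*}
  \int_0^\infty\abs{\alpha_t}^2dt\le1+2(R+1)^2 .
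\end{equation*}
This bound does not depend on $s$, since before time $s$ the path $\xi$ follows $X'$ exactly. H\"older's inequality and Lemmas~\ref{lem:gir} and~\ref{lem:coupling} now give
\begin{align*}
  \E\bigl[\one_{\{\tau>s\}}N_s(X';X'_s,Y_s)\bigr]
  &\le\PP(\tau>s)^{1/3}\sum_{t_i>s}e^{-(t_i-s)}\norm{\nabla_iF(\xi)}_{3/2}\\
  &\le2e^{1+2(R+1)^2}e^{-\kappa s}\sum_{t_i>s}e^{-(t_i-s)}\norm{\nabla_iF(X)}_2 .
\end{align*}
Insert this into~\eqref{eq:key2} and use $\int_0^{t_i}e^{-\kappa s}e^{-(t_i-s)}ds\le e^{-\kappa t_i}/(1-\kappa)$.
\end{proof}

\subsection{The martingale integrand}

Proposition~\ref{prop:drift} concerns perturbations of size one, whereas $\psi$ describes infinitesimal ones. A suitable choice of $u$ connects the two.

\begin{theorem}\label{thm:grad}
There is a constant $\rho\le Ae^{AR^2}$, depending only on $R$, such that $\abs{\psi_s}\le\rho\,G_s$ for all $s\ge0$.
\end{theorem}

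\begin{proof}
Let $u_t=\one_{\{t\le1\}}\psi_t/\abs{\psi_t}$, with $0/0=0$, and set
\begin{equation*}
  \Lambda=\exp\Bigl(\int_0^1u_t\cdot dB_t-\frac12\int_0^1\abs{u_t}^2dt\Bigr),\qquad
  \Xi=\int_0^1\abs{\psi_t}\,dt .
\end{equation*}
Under $\Lambda\,d\PP$ the process $X$ solves~\eqref{eq:drifted}, driven by $B-\int u\,dt$. By~\eqref{eq:rep} and Proposition~\ref{prop:drift},
\begin{equation*}
  \E[\Lambda\Xi]=\E[\Lambda F(X)]-\E F(X)\le Ae^{AR^2}G_0 .
\end{equation*}
Since $\E\Lambda^{-1}\le e$, we have $\PP(\Lambda<1/n)\le e/n$ for every $n>0$. Therefore
\begin{equation}\label{eq:Xi}
  \E\Xi\le n\,\E[\Lambda\Xi]+\E\bigl[\Xi\one_{\{\Lambda<1/n\}}\bigr]
  \le nAe^{AR^2}G_0+\sqrt{e/n}\,\norm\Xi_2 .
\end{equation}
On the other hand,~\eqref{eq:psi} and the flow property give, for $t\in[0,1]$,
\begin{equation*}
  \psi_0=\sum_{t_i\le t}\E\bigl[J_{0,t_i}^\top\nabla_iF(X)\bigr]+\E\bigl[J_{0,t}^\top\psi_t\bigr].
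\end{equation*}
Averaging over $t$, we get $\abs{\psi_0}\le e^{1+\kappa}G_0+e\,\E\Xi$. Combined with~\eqref{eq:Xi} for $n=16e^3$, this yields
\begin{equation*}
  \abs{\psi_0}\le\rho_0G_0+\tfrac14\norm\Xi_2,\qquad\rho_0=Ae^{AR^2}.
\end{equation*}

This holds for every drift, starting point and function $f$ as in Section~\ref{sec:setting}. We apply it to the process restarted at time $s$, with the variables $X_{t_i}$, $t_i\le s$, frozen. This gives
\begin{equation*}
  \abs{\psi_s}\le\rho_0G_s+\frac14\Bigl(\E^{\F_s}\Bigl(\int_s^{s+1}\abs{\psi_t}\,dt\Bigr)^2\Bigr)^{1/2}.
\end{equation*}
By Minkowski's inequality $\norm{G_s}_2\le e^{\kappa s}G_0$, and so
\begin{equation*}
  \norm{\psi_s}_2\le\rho_0e^{\kappa s}G_0+\frac14\int_s^{s+1}\norm{\psi_t}_2\,dt .
\end{equation*}
The number $M=\sup_{s\ge0}e^{-\kappa s}\norm{\psi_s}_2$ is finite because $\psi$ is bounded. It satisfies $M\le\rho_0G_0+\frac14e^\kappa M$. Hence $\abs{\psi_0}\le M\le2\rho_0G_0$. Restarting the process at time $s$ once more proves the theorem with $\rho=2\rho_0$.
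\end{proof}

\section{Martingale and Transport Inequalities}\label{sec:transport}

\subsection{Finitely many times}

We keep the assumptions and notation of Section~\ref{sec:grad}. Let $\nu_1,\dots,\nu_m>0$ be weights such that
\begin{equation}\label{eq:weights}
  \sum_{s<t_i\le s+1}\nu_i\le2\qquad\text{for all }s\ge0 .
\end{equation}
Then $\sum_{t_i>s}\nu_ie^{-\kappa(t_i-s)}\le2/(1-e^{-\kappa})\le4/\kappa$. By Theorem~\ref{thm:grad} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
  \abs{\psi_s}^2\le\sum_{i=1}^ma_i(s)\,\E^{\F_s}\abs{\nabla_iF(X)}^2,\qquad
  a_i(s)=\frac{4\rho^2}{\kappa\nu_i}\,e^{-\kappa(t_i-s)}\one_{\{s<t_i\}} .
\end{equation}

For $w\in[0,\infty)^m$ and a bounded Lipschitz function $f$ on $(\R^d)^m$, define the infimum convolution
\begin{equation*}
  \II_wf(z)=\inf_{p\in(\R^d)^m}\Bigl\{f(z_1-w_1p_1,\dots,z_m-w_mp_m)+\frac12\sum_iw_i\abs{p_i}^2\Bigr\}.
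\end{equation*}
If all $w_i$ are positive, this equals $\inf_{z'}\{f(z')+\sum_i\abs{z_i-z_i'}^2/(2w_i)\}$. The function $\II_wf$ is bounded and Lipschitz, with the same bounds as $f$. We also have
\begin{equation}\label{eq:HL}
  \II_{w+w'}f=\II_{w'}\II_wf,\qquad 0\le f-\II_wf\le\tfrac12\lip f^2\sum_iw_i .
\end{equation}
We recall the criterion of Bobkov and G\"otze~\cite{BG}. A probability measure $\mu$ on $(\R^d)^m$ satisfies $T_2(1)$ for the distance $(\sum_i\abs{z_i-z'_i}^2/w_i)^{1/2}$ if and only if
\begin{equation}\label{eq:BG}
  \int e^{\II_wf}d\mu\le e^{\int f\,d\mu}\qquad\text{for all bounded Lipschitz }f .
\end{equation}

\begin{lemma}\label{lem:HL}
Let $c\colon[0,\infty)\to[0,\infty)^m$ be bounded and piecewise continuous, and let $w(s)=\int_0^sc(r)\,dr$. Let $f$ be bounded and Lipschitz, let $\eta$ be a smooth, compactly supported probability density on $(\R^d)^m$, and put $f_s=(\II_{w(s)}f)*\eta$. Then $f_s=f_0+\int_0^sg_r\,dr$, where the functions $g_r$ and their derivatives of each order are bounded uniformly in $r$, and
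\begin{equation*}
  g_r\le-\frac12\sum_ic_i(r)\abs{\nabla_if_r}^2\qquad\text{for almost every }r .
\end{equation*}
\end{lemma}

\begin{proof}
By~\eqref{eq:HL}, $\varphi(s,z)=\II_{w(s)}f(z)$ is Lipschitz in $(s,z)$. Consider a point where $\varphi$ is differentiable and $c$ is continuous. Write $\varphi(s+h,\cdot)=\II_{w(s+h)-w(s)}\varphi(s,\cdot)$ and take $p=\nabla\varphi(s,z)$ in the infimum. As $h\downarrow0$ we get $\partial_s\varphi\le-\frac12\sum_ic_i\abs{\nabla_i\varphi}^2$. Now set $g_r=\partial_s\varphi(r,\cdot)*\eta$ and apply Jensen's inequality.
\end{proof}

Below, a function on $(\R^d)^m$ under the sign $\E_x$ is evaluated at $(X_{t_1},\dots,X_{t_m})$.

\begin{proposition}\label{prop:finite}
Let $\bar w_i=\int_0^{t_i}a_i(s)\,ds$. For every bounded Lipschitz $f$, all $x,y\in\R^d$ and all $c>0$,
\begin{align}
  \E_x\exp(\II_{\bar w}f)&\le\exp(\E_xf),\label{eq:dual1}\\
  \E_x\,\II_{c\,a(0)}f&\le\E_yf+\frac{\abs{x-y}^2}{2c}.\label{eq:dual2}
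\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:HL} with $c(s)=a(s)$, so that $w(t_m)=\bar w$. For a smooth function $g$ write $\psi[g]$ for its integrand in~\eqref{eq:rep}, which is linear in $g$. Let $M_s=\E^{\F_s}f_s$. Then
\begin{equation*}
  M_t=\E^{\F_t}f_0+\int_0^t\E^{\F_t}g_r\,dr,\qquad
  \E^{\F_t}g_r=\E^{\F_r}g_r+\int_r^t\psi_s[g_r]\cdot dB_s\quad(r\le t).
\end{equation*}
All integrands are bounded, so the stochastic Fubini theorem gives
\begin{equation*}
  dM_s=\psi_s[f_s]\cdot dB_s+\E^{\F_s}g_s\,ds .
\end{equation*}
By Lemma~\ref{lem:HL} and~\eqref{eq:CS}, $\E^{\F_s}g_s\le-\frac12\abs{\psi_s[f_s]}^2$. Hence $e^{M_s}$ is a bounded supermartingale, and $\E_x\exp(f_{t_m})\le\exp(\E_xf_0)$. As the support of $\eta$ shrinks to the origin, $f_0\to f$ and $f_{t_m}\to\II_{\bar w}f$ uniformly. This proves~\eqref{eq:dual1}.

For~\eqref{eq:dual2} we follow Kuwada~\cite{Kuw}. Apply Lemma~\ref{lem:HL} with the constant function $c\,a(0)$, and let $x_s=y+s(x-y)$. By~\eqref{eq:psi}, the gradient of $x'\mapsto\E_{x'}f_s$ at $x_s$ is the vector $q_s=\psi_0[f_s]$ for the process started from $x_s$. The map $s\mapsto\E_{x_s}f_s$ is Lipschitz on $[0,1]$. By~\eqref{eq:CS} its derivative is almost everywhere at most
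\begin{equation*}
  \abs{x-y}\,\abs{q_s}-\frac c2\abs{q_s}^2\le\frac{\abs{x-y}^2}{2c}.
\end{equation*}
Integrate over $s$ and remove the mollification as before.
\end{proof}

\subsection{Path space}\label{sec:path}

We return to a general continuous drift. The next lemma reduces this case to the smooth one.

\begin{lemma}\label{lem:approx}
Let $b$ be continuous and satisfy~\eqref{eq:A}. There are smooth drifts $b_n$, with bounded spatial derivatives of every order $\ge1$, which satisfy~\eqref{eq:A} with constants $(4L,K/2,2D)$ and converge to $b$ locally uniformly. For a given starting point and Brownian path, the corresponding solutions converge to $X$ uniformly on bounded time intervals.
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1/(2L)$ the map $x\mapsto x-\varepsilon b(t,x)$ is continuous and strongly monotone. It therefore has an inverse $R_\varepsilon(t,\cdot)$, which is $2$-Lipschitz and satisfies $\abs{R_\varepsilon(t,x)-x}\le2\varepsilon\abs{b(t,x)}$. The Yosida approximation
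\begin{equation*}
  b^\varepsilon(t,x)=b(t,R_\varepsilon(t,x))=\bigl(R_\varepsilon(t,x)-x\bigr)/\varepsilon
\end{equation*}
is continuous, is $3/\varepsilon$-Lipschitz in $x$, and converges to $b$ locally uniformly.

Let $\delta=x-y$, $z=R_\varepsilon(t,x)-R_\varepsilon(t,y)$ and $\beta=b^\varepsilon(t,x)-b^\varepsilon(t,y)$. Then $\delta=z-\varepsilon\beta$, so
\begin{equation*}
  \delta\cdot\beta=z\cdot\beta-\varepsilon\abs\beta^2\le4L\abs\delta^2-\varepsilon\abs\beta^2 .
\end{equation*}
Suppose that $\abs\delta\ge2D$. If $\varepsilon\abs\beta\ge\abs\delta/4$, the right-hand side is at most $-K\abs\delta^2$ once $\varepsilon$ is small in terms of $L$ and $K$. Otherwise $\abs z\ge\frac34\abs\delta\ge D$, and $\delta\cdot\beta\le-K\abs z^2\le-\frac K2\abs\delta^2$. These inequalities are preserved by mollification in $(t,x)$, after extending $b^\varepsilon$ to $t<0$ by its value at $t=0$. This gives the drifts $b_n$. Finally, the solutions satisfy
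\begin{equation*}
  \abs{X^n_t-X_t}\le\int_0^te^{4L(t-s)}\abs{b_n(s,X_s)-b(s,X_s)}\,ds,
\end{equation*}
which tends to zero.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $A$ such that the following holds. Let $d\ge1$ and $T>0$, let $b$ be continuous and satisfy~\eqref{eq:A}, and put $C=AK^{-2}e^{ALD^2}$.
\begin{enumerate}
\item[(i)] If the law of $X_0$ satisfies $T_2(C_0)$ on $\R^d$, then the law of $(X_t)_{0\le t\le T}$ satisfies $T_2\bigl(C(1+KC_0)\bigr)$ for the distance $d_2$. In particular it satisfies $T_2(C)$ when $X_0$ is deterministic.
\item[(ii)] For all $x,y\in\R^d$ there is a coupling $(X,Y)$ of the solutions started from $x$ and $y$ such that
\begin{equation*}
  \E\int_0^Te^{t/(CK)}\abs{X_t-Y_t}^2\,dt\le CK\abs{x-y}^2 .
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
Passing from $X_t$ to $\sqrt\ell\,X_{t/\ell}$ replaces $(L,K,D,C_0)$ by $(L/\ell,K/\ell,\sqrt\ell D,\ell C_0)$ and multiplies $d_2^2$ by $\ell^2$. Both statements are invariant under this scaling, so we may assume $L=1/4$. The drifts of Lemma~\ref{lem:approx} then satisfy the assumptions of Section~\ref{sec:grad} with constants $(1,K/2,2D)$. Let $R,\kappa,\rho$ be the corresponding quantities. Since $R^2\le4+16LD^2$, we can choose $A$ so that
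\begin{equation}\label{eq:constants}
  \frac{4\rho^2}{\kappa^2}\le C,\qquad\frac{4\rho^2}{\kappa}\le CK,\qquad\kappa\ge\frac1{CK}.
\end{equation}
Inequalities~\eqref{eq:dual1} and~\eqref{eq:dual2} involve only bounded continuous functions of the process. By Lemma~\ref{lem:approx} they hold for the drift $b$ itself.

Let $\mu_0$ be the law of $X_0$, and let $h(y)=\E_yf$. Suppose first that $C_0>0$. Apply~\eqref{eq:dual1} to $\II_{C_0a(0)}f$, and then~\eqref{eq:dual2}, to get
\begin{equation*}
  \E_x\exp\bigl(\II_{\bar w+C_0a(0)}f\bigr)\le\exp\Bigl(\inf_y\Bigl\{h(y)+\frac{\abs{x-y}^2}{2C_0}\Bigr\}\Bigr).
\end{equation*}
The function $h$ is bounded and Lipschitz. By the criterion~\eqref{eq:BG} for $\mu_0$, the integral of the right-hand side against $\mu_0$ is at most $\exp(\int h\,d\mu_0)$. When $C_0=0$ the same conclusion is just~\eqref{eq:dual1}. By~\eqref{eq:constants},
\begin{equation*}
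  \bar w_i+C_0a_i(0)\le\frac{4\rho^2}{\kappa\nu_i}\Bigl(\frac1\kappa+C_0\Bigr)\le\frac{C(1+KC_0)}{\nu_i}.
\end{equation*}
Using~\eqref{eq:BG} in the other direction, we conclude that the law of $(X_{t_1},\dots,X_{t_m})$ satisfies $T_2(C(1+KC_0))$ for the distance $(\sum_i\nu_i\abs{z_i-z_i'}^2)^{1/2}$.

Now take $t_i=iT/m$ and $\nu_i=T/m$ with $m\ge T$, so that~\eqref{eq:weights} holds. Let $P$ be the law of the path and let $Q$ be a probability measure on $C([0,T];\R^d)$. Relative entropy decreases under projection. An optimal coupling of the two projections can therefore be extended, by conditional laws, to a coupling $\pi_m$ of $Q$ and $P$ with
\begin{equation*}
  \int\frac Tm\sum_{i=1}^m\abs{\gamma_{t_i}-\gamma'_{t_i}}^2\,d\pi_m\le2C(1+KC_0)\,\HH(Q\mid P).
\end{equation*}
The measures $\pi_m$ have fixed marginals, so they are tight, and a subsequence converges weakly to a coupling $\pi$. The Riemann sums are non-negative and converge to $d_2^2$ uniformly on compact sets of pairs of paths. Hence $\int d_2^2\,d\pi$ satisfies the same bound. This proves (i).

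For (ii), Kantorovich duality and~\eqref{eq:dual2} with $c=1$ give a coupling with
\begin{equation*}
  \E\sum_i\frac{\abs{X_{t_i}-Y_{t_i}}^2}{a_i(0)}\le\abs{x-y}^2 .
\end{equation*}
By~\eqref{eq:constants}, $1/a_i(0)\ge\nu_ie^{t_i/(CK)}/(CK)$. We pass to the limit $m\to\infty$ in the same way.
\end{proof}

\begin{remark}
The inequality $T_2(C)$ implies~\eqref{eq:conc} and is stable under products~\cite{Tal,BG}. Hence~\eqref{eq:conc} also holds, with the same constant, for functionals of any number of independent trajectories. Their joint drift need not satisfy~\eqref{eq:A} with a constant $D$ independent of that number. By linearization~\cite{OV,BGL}, $T_2(C)$ also gives the Poincar\'e inequality $\operatorname{Var}F(X)\le C\,\E\int_0^T\abs{D_tF(X)}^2dt$ for smooth functionals, where $DF$ is the gradient in $L^2([0,T];\R^d)$.
\end{remark}

\begin{remark}
The form of $C$ cannot be improved. In dimension one, $T_2(C)$ implies $\operatorname{Var}\int_0^TX_t\,dt\le CT$, so $C$ is at least the asymptotic variance $\sigma^2$ of this functional. For $b(x)=-Kx$ we have $\sigma^2=K^{-2}$. The drift $b(x)=-2Lx+3L\max(-D/8,\min(x,D/8))$ satisfies~\eqref{eq:A} with $K=L$. With $p$ its invariant density,
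\begin{equation*}
  \sigma^2=4\int\frac1{p(x)}\Bigl(\int_x^\infty y\,p(y)\,dy\Bigr)^2dx .
\end{equation*}
For large $LD^2$, the interval $\abs x\le L^{-1/2}$ alone contributes at least $A^{-1}L^{-2}e^{LD^2/64}$.
\end{remark}

\subsection{Two counterexamples}

When $D=0$ the path is a Lipschitz function of the white noise, so its law also satisfies a logarithmic Sobolev inequality uniformly in $T$. This part of the dissipative theory does not extend. Let $c_T$ be the smallest constant such that
\begin{equation}\label{eq:LSI}
  \operatorname{Ent}\bigl(F(X)^2\bigr)\le2c_T\,\E\int_0^T\abs{D_tF(X)}^2\,dt
\end{equation}
for all bounded, Lipschitz, continuously differentiable $F$ on $L^2([0,T];\R^d)$.

\begin{proposition}\label{prop:noLSI}
Let $d=1$ and $b(x)=-x+2\sin x$. Then~\eqref{eq:A} holds with $L=1$, $K=1/2$ and $D=8$. For every starting point $x_0$, $c_T\to\infty$ as $T\to\infty$.
\end{proposition}

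\begin{proof}
The first claim follows from $b'\le1$ and $\abs{2\sin x-2\sin y}\le4$. For the second we keep the process near a distant local minimum of $b^2$. Let $x_*=\pi/3+2\pi n$ with $n\ge1$, and put $U=-b(x_*)$ and $\omega=(\sqrt3\,U)^{1/2}$. With $y=x-x_*$ we have, uniformly in $n$ and $y$,
\begin{equation}\label{eq:taylor}
  b(x)=-U+O(y^2),\qquad b'(x)=-\sqrt3\,y+O(y^2).
\end{equation}
Let $\alpha(x)=-\omega y-b(x)$ and let $\Phi$ be a primitive of $\alpha$. Let $\theta(t)=\theta_0(T-t)$, where $\theta_0$ is a fixed smooth function with values in $[0,1]$, with $\theta_0(0)=0$ and $\theta_0=1$ on $[1,\infty)$.

Let $Q$ be the law of the diffusion with drift $b+\theta\alpha$ started from $x_0$. On $[0,T-1]$ it is an Ornstein--Uhlenbeck process with invariant law $\mu=\mathcal N(x_*,1/(2\omega))$. By Girsanov's theorem and It\^o's formula for $\theta(t)\Phi(X_t)$, for $T\ge1$ we have $dQ/dP=e^S$ with
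\begin{equation*}
  S(\gamma)=-\Phi(x_0)+\int_0^Th(t,\gamma_t)\,dt,\qquad
  h=-\theta'\Phi-\tfrac12\theta\alpha'-\theta\alpha b-\tfrac12\theta^2\alpha^2 .
\end{equation*}
The function $\partial_xh$ is continuous with linear growth. Thus $S$ is continuously differentiable on $L^2$ and Lipschitz on bounded sets, with $D_tS=\partial_xh(t,\gamma_t)$. Apply~\eqref{eq:LSI} to $e^{S/2}\chi(\norm\gamma_{L^2}/k)$, where $\chi$ is a smooth cutoff equal to one near zero, and let $k\to\infty$. We obtain
\begin{equation}\label{eq:HI}
  \frac12\,\E_Q\int_0^T\theta(t)^2\alpha(X_t)^2\,dt=\HH(Q\mid P)\le\frac{c_T}2\,\E_Q\int_0^T\partial_xh(t,X_t)^2\,dt .
\end{equation}
For $t\le T-1$, by~\eqref{eq:taylor} and the boundedness of $b'$ and $b''$,
\begin{equation*}
  \partial_xh=bb'+\tfrac12b''-\omega^2y=O(Uy^2+1).
\end{equation*}
For fixed $n$, the interval $[T-1,T]$ contributes a bounded amount to both integrals in~\eqref{eq:HI}. Dividing by $T$ and letting $T\to\infty$, we find
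\begin{equation*}
  \int\alpha^2\,d\mu\le A\Bigl(\frac{U^2}{\omega^2}+1\Bigr)\liminf_{T\to\infty}c_T\le AU\liminf_{T\to\infty}c_T .
\end{equation*}
The left-hand side is at least $(\int\alpha\,d\mu)^2=(U+O(1/\omega))^2$. Since $U\to\infty$ with $n$, the claim follows.
\end{proof}

For additive functionals, contraction of the transition kernels is all that the method of~\cite{Pep} needs, together with control of the noise. The next example shows that general functionals of the path behave differently. It uses the smoothing property of Gaussian measures on tori familiar from~\cite{MR}.

\begin{proposition}\label{prop:torus}
For every $d$ there is a lattice $\Gamma\subset\R^d$ with the following properties. Consider the Markov chain $X_{k+1}=2X_k+\xi_{k+1}$ on $\R^d/\Gamma$, where the $\xi_k$ are independent standard Gaussian vectors. Its transition kernel $\Pi$ satisfies
\begin{equation*}
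  \abs{\nabla\Pi^nf}\le A2^{-n}\,\Pi^n\abs{\nabla f}\qquad\text{for all }n\ge0\text{ and all smooth }f .
\end{equation*}
However, for large $d$, $X_0=0$ and $n=\lfloor\log_4d\rfloor$, some function of $(X_1,\dots,X_n)$ that is $2$-Lipschitz for the $\ell^2$ product distance has variance at least $d/A$.
\end{proposition}

\begin{proof}
By the theorem of Conway and Thompson~\cite[Chapter~II, \S9]{MH}, there are self-dual lattices in every dimension whose non-zero vectors have length at least an absolute constant times $\sqrt d$. After scaling, we obtain a lattice $\Gamma$ whose non-zero vectors have length at least $10\sqrt d$, while those of the dual lattice $\Gamma^*$ have length at least $c\sqrt d$, with $c>0$ absolute.

Started from $x$, the chain at time $n$ is the projection of $\mathcal N(2^nx,s_n^2I)$, where $s_n^2=(4^n-1)/3$. Let $p_n$ be its density with respect to the Haar probability measure. By Poisson summation and a volume count of the points of $\Gamma^*$,
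\begin{equation*}
  \abs{p_n-1}\le\sum_{k\in\Gamma^*\setminus\{0\}}e^{-2\pi^2s_n^2\abs k^2}
  \le\sum_{j\ge1}\bigl[(2j+3)e^{-2\pi^2s_n^2c^2j^2}\bigr]^d\le8^{-n}
\end{equation*}
for all $n$ larger than an absolute constant $n_0$. Since $\nabla f$ has Haar mean zero, we have $\nabla\Pi^nf=2^n\int(p_n-1)\nabla f$. Hence $\abs{\nabla\Pi^nf}\le2\cdot4^{-n}\Pi^n\abs{\nabla f}$ for $n>n_0$. For $n\le n_0$ we use $\nabla\Pi^nf=2^n\Pi^n\nabla f$. This proves the first claim.

Let $E$ be the set of paths $(\gamma_1,\dots,\gamma_n)$, with $\gamma_0=0$, such that each $\gamma_k-2\gamma_{k-1}$ has a representative $\xi_k(\gamma)\in\R^d$ of length at most $2\sqrt d$. This representative is unique. Fix a unit vector $v$ and put
\begin{equation*}
  S(\gamma)=\sum_{k=1}^n2^{n-k}\,v\cdot\xi_k(\gamma),\qquad\gamma\in E.
\end{equation*}
Suppose that $\gamma,\gamma'\in E$ are at distance at most $\sqrt d$, and let $\delta_k$ be the shortest representative of $\gamma'_k-\gamma_k$. The vector $\xi_k(\gamma')-\xi_k(\gamma)-(\delta_k-2\delta_{k-1})$ belongs to $\Gamma$ and has length at most $7\sqrt d$, so it vanishes. Summing over $k$ gives $S(\gamma')-S(\gamma)=v\cdot\delta_n$. The truncation of $S$ to $[-\sqrt d,\sqrt d]$ is therefore $2$-Lipschitz on $E$, and it extends to a $2$-Lipschitz function $F$ on all paths.

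With probability at least $1-ne^{-d/2}$, all the noises have length at most $2\sqrt d$. On this event $S$ coincides with the Gaussian variable $\sum_k2^{n-k}v\cdot\xi_k$, whose variance is $s_n^2\ge(d-4)/12$. So for large $d$, both $F\ge\sqrt d/4$ and $F\le-\sqrt d/4$ have probability at least $1/A$.
\end{proof}

\section{Applications}\label{sec:appl}

In this section $b$ satisfies~\eqref{eq:A}, $X_0$ is deterministic and $C=AK^{-2}e^{ALD^2}$. For an initial law satisfying $T_2(C_0)$, replace $C$ by $C(1+KC_0)$. Observables $f(t,x)$ are jointly measurable, with $f(\cdot,0)$ square integrable on $[0,T]$.

\subsection{Suprema of additive functionals}

\begin{proposition}
Let $\mathcal A$ be a countable class of observables such that $\int_0^T\lip{f(t,\cdot)}^2\,dt\le\sigma^2$ for every $f\in\mathcal A$. Suppose that
\begin{equation*}
  S=\sup_{f\in\mathcal A}\int_0^T\bigl(f(t,X_t)-\E f(t,X_t)\bigr)\,dt
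\end{equation*}
is almost surely finite. Then for all $r>0$,
\begin{equation*}
  \PP(\abs{S-\E S}\ge r)\le2\exp\Bigl(-\frac{r^2}{2C\sigma^2}\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality each integral is $\sigma$-Lipschitz for $d_2$, and so is their supremum. Apply~\eqref{eq:conc} to $\pm S/\sigma$.
\end{proof}

The supremum over the class stands outside the time integral that defines $\sigma^2$. For the largest centered integral of a $1$-Lipschitz observable over a window of length $\ell$ in $[0,T]$, this gives $\sigma^2=\ell$. A transport inequality for the $L^1(dt)$ distance would give a variance factor proportional to $T$.

\subsection{Squared Lipschitz observables}

\begin{proposition}
Let $g(t,\cdot)$ be $1$-Lipschitz with values in a separable Hilbert space, and let $S_T=\int_0^T\abs{g(t,X_t)}^2\,dt$. Then for all $r>0$,
\begin{equation*}
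  \PP\Bigl(\frac{S_T-\E S_T}T\ge r\Bigr)\le\exp\Bigl(-\frac{r^2T}{8C\,(r+\E S_T/T)}\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
The functional $\sqrt{S_T}$ is $1$-Lipschitz for $d_2$, and $\E\sqrt{S_T}\le\sqrt{\E S_T}$. On the event in question,
\begin{equation*}
  \sqrt{S_T}-\sqrt{\E S_T}\ge\frac{rT}{2\sqrt{\E S_T+rT}} .
\end{equation*}
The result follows from~\eqref{eq:conc}.
\end{proof}

This has the form of the Bernstein inequalities in~\cite[Sections~4.4 and~4.5]{Pep}. There it is obtained for the Ornstein--Uhlenbeck process, and for other processes under a commutation hypothesis together with a drift condition on the observable. Neither hypothesis is needed here.

\subsection{Quadratic forms in additive functionals}

\begin{proposition}
Let $f(t,\cdot)$ be $1$-Lipschitz, let $\phi_1,\dots,\phi_n$ be orthonormal in $L^2([0,T])$, and let
\begin{equation*}
  Y_j=\int_0^T\phi_j(t)\bigl(f(t,X_t)-\E f(t,X_t)\bigr)\,dt .
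\end{equation*}
Then for every $n\times n$ matrix $M$ and all $r>0$,
\begin{equation*}
  \PP\bigl(\abs{Y^\top MY-\E Y^\top MY}\ge r\bigr)
  \le2\exp\Bigl(-\frac1A\min\Bigl\{\frac{r^2}{C^2\norm M_{\mathrm{HS}}^2},\frac r{C\norm M_{\mathrm{op}}}\Bigr\}\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
By Bessel's inequality, $Y$ is a $1$-Lipschitz function of the path with values in $\R^n$. By~\eqref{eq:conc}, $\PP(\abs{\varphi(Y)-\E\varphi(Y)}\ge r)\le2e^{-r^2/(2C)}$ for every $1$-Lipschitz $\varphi$ and all $r>0$. Adamczak~\cite{Ada} proved that any centered vector with this property, even for convex $\varphi$ only, satisfies the stated Hanson--Wright inequality.
\end{proof}

For example, let the $\phi_j$ be the normalized indicators of $n$ consecutive blocks of equal length, and let $M=I/n$. Then $Y^\top MY$ is the batch-means estimator of the asymptotic variance, with known centering. Its deviations have probability at most $2\exp(-A^{-1}n\min\{r^2/C^2,r/C\})$ for any block length. This is the order obtained for independent Gaussian blocks.

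\subsection{Occupation measures}

\begin{proposition}
Let $\mu_T=\frac1T\int_0^T\delta_{X_t}\,dt$, and let $\mu$ be any probability measure on $\R^d$ with finite second moment. Then for all $r>0$,
\begin{equation*}
  \PP\bigl(\abs{W_2(\mu_T,\mu)-\E W_2(\mu_T,\mu)}\ge r\bigr)\le2\exp\Bigl(-\frac{r^2T}{2C}\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
For two paths $\gamma$ and $\gamma'$, the measure $\frac1T\int_0^T\delta_{(\gamma_t,\gamma'_t)}\,dt$ couples their occupation measures with quadratic cost $d_2(\gamma,\gamma')^2/T$. Hence $W_2(\mu_T,\mu)$ is $T^{-1/2}$-Lipschitz for $d_2$, and~\eqref{eq:conc} applies.
\end{proof}

\end{document}
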